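\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\SLtwo}{\mathrm{SL}_2(\Z)}
\newcommand{\GA}{\mathbf G_\ell^{\mathrm A}}
\newcommand{\GP}{\mathbf G_\ell^{\mathrm P}}
\newcommand{\gP}{g^{\mathrm P}}
\newcommand{\Cusp}{S_{3/2}(\sigma_\ell^\vee)}
\newcommand{\Pol}{\mathscr P_\ell}
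\newcommand{\Jet}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[The cusp-form adjustment for $k$-ranks]
{The Cusp-Form Adjustment for $k$-Ranks:\\
Vanishing, Heegner Divisors,\\ and Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Jo attached to Garvan's $k$-rank a canonical harmonic Maass form of
weight $3/2$ and wrote it as a Maass--Poincar\'e series plus a cusp form.  The
cusp form was known to vanish for $k\le6$, and the algebraicity of the
normalized Rademacher coefficients was open in general.  We settle both
questions for all but finitely many $k$.  For $k\le47$ the cusp form vanishes
unless $k=36$ or $k=40$.  For these two values, and for every sufficiently
large $k$, it is nonzero and infinitely many of the Rademacher series have
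transcendental sums.

If the sums were algebraic, the principal part would give linear relations
among Heegner divisors on $X_0(4k-2)$.  We exclude one such relation by
computing the principal part modulo a prime close to $2k-1$ and using the
gonality of the modular curve.
\end{abstract}

\maketitle

\section{Introduction}

A formula of Rademacher type recovers a modular object from its poles.  In
positive weight it can do so only up to a cusp form.  When the object comes
from combinatorics, one would like to know whether this cusp form is actually
present.

We study this question for the canonical lift of the $k$-rank Taylor family,
constructed by Jin and Jo \cite{JJ1}.  Fix $k\ge2$, and put $\ell=2k-1$,
$d=k-1$, and $q=\e^{2\pi\ii\tau}$.  The modified generating function of
Garvan's $k$-rank \cite{Garvan} is
\[
 R_k(\zeta;q)=\frac{1-\zeta}{(q;q)_\infty}
 \sum_{n\in\Z}\frac{(-1)^nq^{(\ell n^2+n)/2}}{1-\zeta q^n}.
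\]
The theta series
\[
 \Theta_{\ell,a}=-\ii\sum_{n\in\Z}(-1)^nq^{(\ell-2a+2\ell n)^2/(8\ell)},
 \qquad 1\le a\le d,
\]
form a vector $\boldsymbol\Theta_\ell$ of weight $1/2$, whose type is denoted
by $\sigma_\ell$.

\subsection{The canonical lift and the Maass--Poincar\'e lift}

By \cite[Theorem~1.1]{JJ1}, exactly one harmonic Maass form $\GA$ of weight
$3/2$, type $\sigma_\ell^\vee$, and shadow $-\boldsymbol\Theta_\ell$ reproduces
the first $d$ completed Taylor coefficients of $R_k$.  We recall this condition
in Section~\ref{sec:conventions}.  By \cite[Theorem~1.2]{JJ1}, the combination
$\GP$ of Maass--Poincar\'e series with the same principal part satisfies
\[
 \GA-\GP\in\Cusp.
\]
This difference is the \emph{cusp-form adjustment}.

With $r=\ell-2a$, write the holomorphic part of the $a$th component as
\begin{equation}
 (G_{\ell,a}^{\mathrm A})^+
 =2\pi\ii\sqrt{\frac2\ell}
 \sum_{\Delta\equiv r^2\ (8\ell)}g(\Delta,r)\,q^{-\Delta/(8\ell)},
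 \label{eq:coefficients}
\end{equation}
and define $\gP(\Delta,r)$ from $\GP$ in the same way.  The numbers
$g(\Delta,r)$ are rational.  For $\Delta<0$, the number $\gP(\Delta,r)$ is the
sum of a convergent Rademacher series.  The common principal part is supported
on
\[
 \Pol:=\{(\Delta,r):r\text{ odd},\ 0<r<\ell,\ 0<\Delta\le r^2,\
 \Delta\equiv r^2\ (\mathrm{mod}\ 8\ell)\}.
\]

The adjustment is shown to vanish for $k=2$ in \cite{JJ1}, and for $k\le6$ in
the sequel \cite{JJ2}.  The algebraicity of the numbers $\gP(\Delta,r)$ for
general $k$ is recorded as open in \cite[Section~1.3]{JJ2}.

\begin{theorem}[Vanishing and transcendence of the adjustment]
\label{thm:main}
There is an integer $k_0$ for which the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $2\le k\le47$ and $k\notin\{36,40\}$, then $\Cusp=\{0\}$.  Hence
$\GA=\GP$, and every $\gP(\Delta,r)$ is rational.
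\item If $k\in\{36,40\}$ or $k\ge k_0$, then infinitely many of the numbers
$\gP(\Delta,r)$ are transcendental.  In particular, $\GA\ne\GP$.
\end{enumerate}
\end{theorem}

Thus the canonical lift is a Maass--Poincar\'e series for only finitely many
$k$, and the first failure is at $k=36$.  Part \textup{(ii)} imposes no
condition on the factorization of $\ell$.

The implications
\begin{equation}
 \Cusp=\{0\}\ \Longrightarrow\ \GA=\GP\ \Longrightarrow\
 \text{all $\gP(\Delta,r)$ are algebraic}
 \label{eq:implications}
\end{equation}
hold for every $k$, and Proposition~\ref{prop:dimension} decides the first
condition.  By Theorem~\ref{thm:main}, the three conditions are equivalent for
$k\le47$ and for $k\ge k_0$.  We expect them to be equivalent for all $k$, but
we do not prove this for $48\le k<k_0$.  We have not computed $k_0$, and the
value implicit in the proof is very large.

\subsubsection*{Combinatorial consequence.}
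In case \textup{(i)}, the cusp-form term drops out of the exact formulas of
\cite[Theorem~9.6 and Corollary~9.9]{JJ1} for all even modified $k$-rank
moments.  In case \textup{(ii)}, expressing the moments through $\GP$ requires
a level-one cusp form with a transcendental coefficient; see
Corollary~\ref{cor:corrections}.

\subsection{Heegner divisors and the principal part}

The proof of \textup{(ii)} for large $k$ has three steps.  First, a Shimura
lift of $\GP$ is a differential of the third kind on $X_0(2\ell)$ with purely
imaginary periods.  If its coefficients are algebraic, then each square class
of polar discriminants $\Delta$ gives a linear relation among Heegner divisors
in the Jacobian.

Second, we choose a prime $p$ slightly smaller than $\ell$, or equal to it.
The polar coefficients with $p$ in their denominator form a sparse set.  A
counting argument finds a square class that meets this set in just one term,
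whose discriminant is squarefree and at most $2\ell^{1.745}$.

Third, every Heegner divisor in this square class is obtained from the
distinguished one by a Hecke correspondence.  The relation therefore says that
an endomorphism congruent to $1$ modulo $p$ kills the distinguished divisor, so
this divisor is torsion.  Its support is too small for that to be compatible
with the gonality of $X_0(2\ell)$.

\subsubsection*{Relation to previous work.}
The link between Heegner divisors and the transcendence of coefficients of
harmonic Maass forms is due to Bruinier and Ono \cite{BO}, who treat weight
$1/2$ using results of Waldschmidt and Scholl \cite{Waldschmidt,Scholl}; see
also \cite{Bruinier}.  Our residues are irrational, and we use W\"ustholz's
analytic subgroup theorem \cite{Wustholz} instead.  The passage from
Kloosterman sums to CM points goes back to Kohnen and Gross--Kohnen--Zagier
\cite{Kohnen,GKZ}.  Ahlgren and Andersen \cite{AA} applied it to the
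smallest-parts function, which corresponds to $\ell=3$; see also
\cite{Lobrich}.

Killing torsion by a Hecke operator and then appealing to gonality is a
familiar device in the study of points of small degree on modular curves; see,
for example, \cite{DS}.  Lemma~\ref{lem:inversion} is the central-factorial
inversion of \cite[Section~3.1]{JJ2}, which is used there at the prime $2$.
The count in Section~\ref{sec:cusp} follows Eichler--Zagier \cite{EZ}, and the
dimension can also be obtained from \cite{SZ}.  The main new ingredient is the
structure of the principal part at a large prime, together with its use to
isolate one Heegner divisor.

\subsection{Organization}

Section~\ref{sec:conventions} states the results of \cite{JJ1} that we use,
and Section~\ref{sec:cusp} proves Theorem~\ref{thm:main}(i).
Sections~\ref{sec:heegner}--\ref{sec:square-class} carry out the three steps
above.  Section~\ref{sec:proof} combines them and treats $k=36$ and $k=40$.

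\section{Conventions and normalizations}
\label{sec:conventions}

We restate the defining properties of the two lifts in terms of their
coefficients.  References to \cite{JJ1} follow the numbering of its first
version.

\subsubsection*{Global notation.}
Put $N=2\ell$ and $\ee(x)=\e^{2\pi\ii x}$.  Let $J$ be the Jacobian of
$X_0(N)$.  The letters $p$ and $\lambda$ denote primes, and $\Zp$ is the ring
of $p$-integral rational numbers.  Let
\[
 W:=\{\pm1,\pm(1+2\ell)\}\subset(\Z/4\ell\Z)^\times,
\]
and let $\epsilon$ be the character of $W$ with kernel $\{\pm1\}$.  The type
$\sigma_\ell$ is the $\epsilon$-eigenspace of $W$ in the Weil representation
$\rho_N$ on $\C[\Z/2N\Z]$ \cite[Section~4.1]{JJ1}.

\subsubsection*{Coefficient systems.}
A harmonic Maass form $\mathbf U$ of weight $3/2$ and type $\sigma_\ell^\vee$
has coefficients $u(\Delta,r)$ normalized as in \eqref{eq:coefficients}.  We
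extend them to all $r$ modulo $4\ell$ by
$u(\Delta,wr)=\epsilon(w)u(\Delta,r)$ for $w\in W$.  They then vanish when $r$
is even or divisible by $\ell$, and
\begin{equation}
 u(\Delta,-r)=u(\Delta,r),\qquad u(\Delta,2\ell-r)=-u(\Delta,r)
 \qquad(r\text{ odd}).
 \label{eq:symmetry}
\end{equation}
Put $u_m(r):=u(r^2-8\ell m,r)$.

\begin{lemma}[Integral inversion]
\label{lem:inversion}
Each $u_m(r)$ is a $\Z$-linear combination of the sums
\[
 \sum_{r'>0\text{ odd}}u_{m'}(r')\binom{(r'-1)/2+i}{2i},
 \qquad m'\le m,\quad 0\le i<d,
\]
with coefficients that do not depend on $u$.
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, a coefficient $u_m(r)$ with $r>\ell$ is zero or equals
$\pm u_{m'}(r')$ with $m'<m$ and $0<r'<\ell$.  For $r'=1,3,\ldots,\ell-2$, the
binomial coefficients form a unitriangular integer matrix.  Since $u_m=0$ for
$m\ll0$, induction on $m$ proves the lemma.
\end{proof}

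The binomial coefficient above is $F_i(r')/(4^i(2i)!)$, where
\[
 F_i(x):=\prod_{j=1}^i\bigl(x^2-(2j-1)^2\bigr).
\]

\subsubsection*{The Appell normalization.}
Let $\Jet_n(\mathbf U)$ denote the series
$\Jet_{\ell,n}(\mathbf U^+/(2\pi\ii))$ of \cite{JJ1}.  By the Cohen--Kuznetsov
identity \cite[Section~4.3]{JJ1}, it is given by
\begin{equation}
\begin{aligned}
 &\sum_{n\ge0}\Jet_n(\mathbf U)X^{2n+1}\\
 &\qquad=-\e^{\ell E_2X^2/24}\sum_{n\ge0}\frac{X^{2n+1}}{4^n(2n+1)!}
 \sum_mq^m\sum_{r>0}u_m(r)(r^2-8\ell m)^n.
\end{aligned}
 \label{eq:jets}
\end{equation}
By \cite[Theorem~6.3]{JJ1}, these series define an isomorphism
\begin{equation}
 (\Jet_0,\ldots,\Jet_{d-1}):M_{3/2}^!(\sigma_\ell^\vee)
 \longrightarrow\bigoplus_{n=0}^{d-1}M_{2n+2}^!(\SLtwo).
 \label{eq:coordinates}
\end{equation}
The scalar corrections $a_{n,\ell}(\mathbf G)$ of a lift $\mathbf G$ of
$-\boldsymbol\Theta_\ell$ are given by
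\[
 \e^{\ell E_2X^2/24}\frac{(q;q)_\infty R_k(\e^X;q)}{2\sinh(X/2)}
 =\frac1X+\sum_{n\ge0}
 \bigl(\Jet_n(\mathbf G)+a_{n,\ell}(\mathbf G)\bigr)X^{2n+1},
\]
and $\GA$ is the lift whose corrections vanish for $n<d$.

Lemma~\ref{lem:inversion} now shows that $g_m(r)$ is rational, and zero for
$m<0$.  In particular, $g(\Delta,r)=0$ for $\Delta\ge\ell^2$.  Since
$(q;q)_\infty R_k\equiv1\pmod{q^k}$, for $0\le n<d$ and $0\le m<k$ we have
\begin{equation}
\begin{aligned}
 &4^{-n}\sum_{r>0}g_m(r)(r^2-8\ell m)^n\\
 &\qquad=\frac{(2n+1)!}{(n+1)!}\,[q^m]\Bigl(-\frac{\ell E_2}{24}\Bigr)^{n+1}
 -\delta_{m,0}\frac{B_{2n+2}(1/2)}{2n+2}.
\end{aligned}
 \label{eq:moments}
\end{equation}

\subsubsection*{The Rademacher series.}
For $\Delta=h^2-4Nm$ and $\Delta'=h'^2-4Nm'$, put
\[
\begin{aligned}
 K_c(\Delta,h;\Delta',h')
 :={}&\frac{\ee(-hh'/(2Nc))}{\sqrt{2Nc}}\\
 &\times\sum_{\delta\,(c)^\times}\sum_{t\,(c)}
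 \ee\Bigl(\frac{\bar\delta(Nt^2+ht+m)-h't+\delta m'}c\Bigr),
\end{aligned}
\]
where $\delta\bar\delta\equiv1\pmod c$.  This sum depends on $h$ and $h'$ only
modulo $2N$.  The substitution $t\mapsto-\delta t$ shows that it is symmetric
in the two pairs.  For $\Delta>0>\Delta'$, set
\[
\begin{aligned}
 \mathcal R_\omega(\Delta,r;\Delta',r')
 :={}&-\frac\pi2\Bigl(\frac{|\Delta'|}{\Delta}\Bigr)^{1/4}
 \sum_{c\ge1}\frac1c\,
 I_{\omega-1/2}\Bigl(\frac{\pi\sqrt{\Delta|\Delta'|}}{Nc}\Bigr)\\
 &\times\sum_{w,w'\in W}\epsilon(ww')K_c(\Delta,wr;\Delta',w'r').
\end{aligned}
\]
The inner sum is four times the projected Kloosterman sum of \cite{JJ1}, in the
form displayed in the proof of Proposition~8.3 there.  By
\cite[Theorem~8.5 and Corollary~9.5]{JJ1}, the series is holomorphic in a right
half-plane containing $\omega=1$, and
\begin{equation}
 \gP(\Delta',r')=\sum_{(\Delta,r)\in\Pol}g(\Delta,r)\,
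 \mathcal R_1(\Delta,r;\Delta',r')\qquad(\Delta'<0).
 \label{eq:Rademacher}
\end{equation}
Both sides transform by $\epsilon$ under $r'\mapsto w'r'$, so the formula holds
for every integer $r'$.

\section{The cusp space}
\label{sec:cusp}

We compare the weakly holomorphic forms whose poles lie in $\Pol$ with the
principal parts that they can have.  Let $\sigma_0(\ell)$ be the number of
divisors of $\ell$.

\begin{proposition}[Dimension of the cusp space]
\label{prop:dimension}
For every $k\ge2$,
\[
 \dim\Cusp=\Bigl\lfloor\frac{d(d+6)}{12}\Bigr\rfloor
 +\Bigl\lfloor\frac{\sigma_0(\ell)}2\Bigr\rfloor-|\Pol|,
 \qquad
 |\Pol|=\sum_{j=1}^d\Bigl\lceil\frac{(2j-1)^2}{8\ell}\Bigr\rceil.
\]
\end{proposition}

\begin{proof}
Let $V\subset M_{3/2}^!(\sigma_\ell^\vee)$ consist of the forms with $u_m=0$
for $m<0$.  By \eqref{eq:jets} and Lemma~\ref{lem:inversion}, the map
\eqref{eq:coordinates} identifies $V$ with
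$\bigoplus_{n=1}^dM_{2n}(\SLtwo)$.  Hence $\dim V=\lfloor d(d+6)/12\rfloor$.

No exponent of either type is zero.  The principal-part map $V\to\C^{\Pol}$
therefore has kernel $\Cusp$.  By Borcherds's criterion
\cite[Theorem~3.1]{Borcherds}, its image is the annihilator of
$M_{1/2}(\sigma_\ell)$ under the coefficient pairing.

By Skoruppa's theorem \cite{Skoruppa}, in the form of \cite[Lemma~2.1]{BS}, the
space $M_{1/2}(\rho_N)$ has the basis
\[
 \theta_c=\sum_{n\in\Z}\
 \sum_{\substack{h\ (2N),\ h\equiv n\ (2c)\\h\equiv-n\ (2N/c)}}
 q^{n^2/(4N)}\mathfrak e_h,
\]
where $c$ runs through the divisors of $N$ up to the identification
$\theta_c=\theta_{N/c}$.  We may take $c\mid\ell$.  Multiplication of $h$ by
$1+2\ell$ sends $\theta_c$ to $\theta_{2c}=\theta_{\ell/c}$.  Thus
$\dim M_{1/2}(\sigma_\ell)=\lfloor\sigma_0(\ell)/2\rfloor$.

It remains to show that a form in this space is determined by its pairing with
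$\C^{\Pol}$.  For $n,h>0$, its coefficient at $q^{n^2/(4N)}\mathfrak e_h$ is a
symmetric function of $n$ and $h$ modulo $2N$, since this is true of each
$\theta_c$.  It transforms by $\epsilon$ in $h$, and hence also in $n$.  It is
therefore determined by its values for odd $n,h$ with $0<n\le h<\ell$ and
$n^2\equiv h^2\pmod{8\ell}$.  These pairs $(n^2,h)$ belong to $\Pol$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For $k=2,3,\ldots,47$, the values of $|\Pol|$ are
\[
\begin{gathered}
 1,2,3,4,5,7,9,10,12,15,16,19,22,24,27,31,34,37,41,44,\\
 48,54,56,61,66,70,76,81,85,91,98,103,108,115,\\
 119,127,135,141,146,155,161,170,177,184,193,201.
\end{gathered}
\]
Proposition~\ref{prop:dimension} gives dimension $1$ for $k=36$ and $k=40$, and
dimension $0$ in the other cases.
\end{proof}

\section{Rademacher series and Heegner divisors}
\label{sec:heegner}

We identify the Shimura lifts of $\GP$ with differentials of the third kind.
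The analytic subgroup theorem then converts algebraicity of the coefficients
into relations in $J$.

\subsection{The Shimura lifts}

Call a negative fundamental discriminant $D$ \emph{admissible} if every prime
dividing $N$ splits in $\Q(\sqrt D)$.  For such a $D$, fix $\rho$ with
$\rho^2\equiv D\pmod{4N}$.

Let $r$ be odd, and let $\Delta>0$ satisfy $\Delta\equiv r^2\pmod{4N}$.  Denote
by $\mathcal Q(\Delta,r)$ the set of positive definite integral forms
$Q=[A,B,C]$, primitive or not, with
\[
 B^2-4AC=D\Delta,\qquad N\mid A,\qquad B\equiv\rho r\pmod{2N}.
\]
Let $z_Q=x_Q+\ii y_Q\in\Hh$ be the root of $Q(z,1)$.  It is not an elliptic
point, because $D\Delta\equiv1\pmod8$.  The genus character is
$\chi_D(Q)=\leg Dn$ if $Q$ represents an integer $n$ prime to $D$, and is zero
if there is no such $n$.  Define the divisor
\[
 P_D(\Delta,r):=\sum_{Q\in\mathcal Q(\Delta,r)/\Gamma_0(N)}\chi_D(Q)[z_Q]
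\]
on $X_0(N)$.  Complex conjugation $\iota$ and the Fricke involution $w_N$ both
replace $r$ by $-r$, and the Atkin--Lehner involution $w_2$ replaces $r$ by
$r+2\ell$ \cite[Sections~I.1--I.2]{GKZ}.  Hence
\begin{equation}
 Z_D(\Delta,r):=\sum_{w\in W}\epsilon(w)P_D(\Delta,wr)
 =(1+\iota)(1-w_2)P_D(\Delta,r)
 \label{eq:Z}
\end{equation}
has degree zero.

For a divisor $Z$ of degree zero with rational coefficients, let $\eta(Z)$ be
the unique differential with simple poles, residue divisor $Z$, and purely
imaginary periods.

\begin{theorem}[Shimura lifts of the Maass--Poincar\'e form]
\label{thm:lift}
For every admissible $D$, the differential
\[
 \Omega_D:=\sum_{(\Delta,r)\in\Pol}
 \frac{g(\Delta,r)}{\sqrt\Delta}\,\eta\bigl(Z_D(\Delta,r)\bigr)
\]
has the expansion
\[
 \Omega_D=\sum_{n\ge1}\sum_{u\mid n}\leg Du
 \gP\Bigl(\frac{Dn^2}{u^2},\frac{\rho n}u\Bigr)q^n\,\frac{dq}q
\]
at the cusp $\infty$.
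\end{theorem}

\begin{proof}
For $\Re\omega>1$, let $\mathcal F_n(z;\omega)$ be the Niebur--Poincar\'e
series \cite{Niebur} obtained by summing
\[
 2\pi\sqrt{ny}\,I_{\omega-1/2}(2\pi ny)\,\ee(-nx),\qquad z=x+\ii y,
\]
over $\Gamma_\infty\backslash\Gamma_0(N)$.  Let $G_\omega(\tau,z)$ be the
resolvent Green function of $\Gamma_0(N)$ with singularity $\log|\tau-z|^2$.
Both are extended linearly to divisors in $z$.

We recall the standard properties of $G_\omega$; see \cite{Niebur} and
\cite[Section~II.2]{GZ}.  For large $v=\Im\tau$ and $n\ge1$, its $n$th Fourier
coefficient is
\[
 -2\sqrt{v/n}\,K_{\omega-1/2}(2\pi nv)\,\mathcal F_n(z;\omega),
\]
where $K_{\omega-1/2}$ is the Bessel function.  Its constant term at a cusp is
$-4\pi v^{1-\omega}/(2\omega-1)$ times the Eisenstein series of that cusp.  At
$\omega=1$, the Green function and the Eisenstein series have simple poles with
constant residues.

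Thus, if $Z$ has degree zero and contains no cusp, then $G_1(\tau,Z)$ exists.
It is real, harmonic away from $Z$, and bounded at the cusps.  Its holomorphic
differential is therefore $\eta(Z)$, and
\begin{equation}
 \eta(Z)=-\sum_{n\ge1}\mathcal F_n(Z;1)\,q^n\,\frac{dq}q.
 \label{eq:eta-expansion}
\end{equation}

Kohnen's identity in the form of \cite[Theorem~2.1]{AAW}, after complex
conjugation, states that
\[
\begin{aligned}
 &\sum_{u\mid(n,c)}\leg Du\sqrt{\frac uc}\,
 K_{c/u}\Bigl(\frac{Dn^2}{u^2},\frac{\rho n}u;\Delta,r\Bigr)\\
 &\qquad=\frac1{\sqrt{2N}}
 \sum_{\substack{Q=[Nc,B,C]\in\mathcal Q(\Delta,r)\\B\bmod 2Nc}}
 \chi_D(Q)\,\ee(nx_Q).
\end{aligned}
\]
Apply it with $(\rho,r)$ replaced by $(w'\rho,wr)$, multiply by
$\epsilon(ww')$, and sum over $w,w'\in W$.  Since $\epsilon(-1)=1$, we may then
replace $x_Q$ by $-x_Q$.  For these forms,
\[
 y_Q=\frac{\sqrt{|D|\Delta}}{2Nc},
 \qquad
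 \frac{(|D|/\Delta)^{1/4}}{\sqrt{2Nc}}=\sqrt{\frac{y_Q}\Delta}.
\]
For large $\Re\omega$ all series converge absolutely.  Writing the modulus in
the $u$th series as $c/u$, we obtain
\[
 \sum_{u\mid n}\leg Du
 \mathcal R_\omega\Bigl(\Delta,r;\frac{Dn^2}{u^2},\frac{\rho n}u\Bigr)
 =-\frac1{\sqrt\Delta}\,\mathcal F_n\bigl(Z_D(\Delta,r);\omega\bigr).
\]
Continue this identity to $\omega=1$, and apply \eqref{eq:Rademacher} and
\eqref{eq:eta-expansion}.
\end{proof}

\subsection{Separation of the square classes}

We use the analytic subgroup theorem in the following form
\cite{Wustholz}, \cite[Theorem~6.2]{HW}.  Let $\mathcal G$ be a connected
commutative algebraic group over $\Qb$, and let $u\in\Lie\mathcal G(\C)$ satisfy
$\exp u\in\mathcal G(\Qb)$.  Then the smallest subspace defined over $\Qb$ that
contains $u$ is the Lie algebra of a connected algebraic subgroup.

\begin{lemma}[Algebraic differentials with imaginary periods]
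\label{lem:transcendence}
Let $Z_1,\ldots,Z_t$ be divisors of degree zero with rational coefficients,
supported on $X_0(N)(\Qb)$.  Let $\alpha_1,\ldots,\alpha_t$ be real numbers,
linearly independent over $\Q$.  If $\Omega=\sum_i\alpha_i\eta(Z_i)$ is defined
over $\Qb$, then every $Z_i$ is zero in $J(\Qb)\otimes\Q$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the supports, and let $\mathcal G$ be the
generalized Jacobian with reduced modulus $\Sigma$ \cite[Chapter~V]{Serre}.  It
is an extension of $J$ by a torus.  Its invariant differentials correspond to
the differentials with at most simple poles on $\Sigma$, and its period lattice
is $\Lambda=H_1(X_0(N)\setminus\Sigma,\Z)$.

Let $\overline{\mathcal G}$ be the complex conjugate group.  The linear form
$\Omega\oplus\overline\Omega$ on
$\Lie(\mathcal G\times\overline{\mathcal G})$ is defined over $\Qb$.  Since the
periods of $\Omega$ are imaginary, it vanishes at the periods $(u,\bar u)$ with
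$u\in\Lambda$.  Apply the analytic subgroup theorem to a basis of $\Lambda$ and
add the resulting subgroups.  We obtain a connected algebraic subgroup $H$
whose Lie algebra contains every $(u,\bar u)$ and is killed by
$\Omega\oplus\overline\Omega$.

The image of $\Lambda$ spans $\Lie J$ over $\mathbb R$.  Hence the images of
the vectors $(u,\bar u)$ span $\Lie(J\times\overline J)$ over $\C$.  It follows
that $H$ maps onto $J\times\overline J$, so
$(\mathcal G\times\overline{\mathcal G})/H$ is a torus.  Thus
$\Omega\oplus\overline\Omega$ is a linear combination of logarithmic
differentials of characters.

Restricting to $\mathcal G$ and then to the curve gives
$\Omega=\sum_j\beta_j\,df_j/f_j$, with $\beta_j\in\C$ and rational functions
$f_j$.  Taking residues, we find
\[
 \sum_i\alpha_iZ_i=\sum_j\beta_j\operatorname{div}f_j.
\]
Now apply to the coefficients a $\Q$-linear map $\C\to\Q$ that sends one
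$\alpha_i$ to $1$ and the others to $0$.
\end{proof}

\begin{corollary}[Relations forced by algebraicity]
\label{cor:relations}
Suppose that all $\gP(\Delta',r')$ are algebraic.  Then, for every admissible
$D$ and every squarefree $\Delta\ge1$,
\begin{equation}
 \sum_{\substack{n\ge1,\ r'\\(n^2\Delta,r')\in\Pol}}
 \frac{g(n^2\Delta,r')}n\,Z_D(n^2\Delta,r')=0
 \quad\text{in }J(\Qb)\otimes\Q.
 \label{eq:relation}
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lift} and the $q$-expansion principle, $\Omega_D$ is
defined over $\Qb$.  The numbers $\Delta^{-1/2}$ with $\Delta$ squarefree are
linearly independent over $\Q$, so Lemma~\ref{lem:transcendence} applies.
\end{proof}

\section{The principal part at a large prime}
\label{sec:prime}

A prime $p$ close to $\ell$ divides the denominator of exactly one of the
moments \eqref{eq:moments}.  Modulo $p$, this gives the coefficients a second
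reflection symmetry.  We combine it with \eqref{eq:symmetry} to locate the
denominators, and then find a square class containing only one of them.

\subsection{The two reflections}

\begin{proposition}[Denominators of the polar coefficients]
\label{prop:denominators}
Let $p=\ell-2\kappa\ge5$ be a prime with $3\ell/4<p\le\ell$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For $0\le m<\ell/8$ and all $r$, one has $p\,g_m(r)\in\Zp$.
\item Suppose that $0\le m<\ell/8$, $1\le a\le d$, and $a^2\ge3\kappa\ell$.
Then $g_m(\ell-2a)\notin\Zp$ if and only if
\begin{equation}
 m=sa-\kappa s(s+1)
 \label{eq:support}
\end{equation}
for an integer $s$ with $0\le s\le\ell/(4a)$.
\item If $p=\ell$, then $p\,g_0(r)\equiv r^2/2\pmod p$ for odd $r$ with
$0<r<\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $p>d+1$, the indices in \eqref{eq:moments} satisfy $2n+2<2(p-1)$.  Recall
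that $B_j(1/2)=(2^{1-j}-1)B_j$.  By the von Staudt--Clausen theorem, the sum
$\sum_{r>0}g_m(r)(r^2-8\ell m)^n$ is $p$-integral unless $m=0$ and $2n=p-3$.  In
that case, $p$ times the sum is congruent to $-1/4$.  Therefore every even
polynomial $F\in\Z[x]$ of degree at most $2d-2$ satisfies
\begin{equation}
 p\sum_{r>0}g_m(r)F(r)\equiv-\frac{\delta_{m,0}}4\,[x^{p-3}]F\pmod{p\Zp}.
 \label{eq:test}
\end{equation}

Take $F=F_i$ with $i<d$.  If $2i<p$, then $4^i(2i)!$ is a unit in $\Zp$.  If
$2i>p$, then $p$ divides $(2i)!$ exactly once.  In this case
$F_i\equiv(x^p-x)G\pmod p$ with $\deg G=2i-p<p-4$, so the right-hand side of
\eqref{eq:test} vanishes modulo $p$.  In both cases, $p$ times the
corresponding sum in Lemma~\ref{lem:inversion} lies in $\Zp$.  This proves
\textup{(i)}.

Next fix an odd $r$ with $0<r<p$, and take
\[
 F(x)=2-(x-r)^{p-1}-(x+r)^{p-1}.
\]
Modulo $p$, this is the indicator function of $x\equiv\pm r$, and its
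coefficient of $x^{p-3}$ is $-2r^2$.  Its degree is at most $2d-2$ if
$p<\ell$.  If $p=\ell$, we lower the degree by adding $2(x^{p-1}-1)$.  This
changes neither side of \eqref{eq:test} modulo $p$, because $g_m$ vanishes on
multiples of $\ell$.

For $m<\ell/8$, the function $g_m$ is supported on odd integers of absolute
value less than $\sqrt2\,\ell<2p$.  Hence \eqref{eq:test} and \textup{(i)} give
the second reflection,
\[
 p\,g_m(r)+p\,g_m(2p-r)\equiv\delta_{m,0}\,\frac{r^2}2\pmod p.
\]
Put $\gamma(m,a):=p\,g_m(\ell-2a)$, and apply \eqref{eq:symmetry} to the second
term.  For $0\le m<\ell/8$ and $\kappa<a\le d$, we obtain
\begin{equation}
 \gamma(m,a)\equiv\gamma(m-a+2\kappa,a-2\kappa)
 +\delta_{m,0}\,\frac{(\ell-2a)^2}2\pmod p.
 \label{eq:step}
\end{equation}
The case $\kappa=m=0$ is \textup{(iii)}.

For \textup{(ii)}, put $a_s=a-2\kappa s$ and
\[
 m_s=m-a_1-\cdots-a_s=m-sa+\kappa s(s+1).
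\]
Let $s_1=\lceil\ell/(4a)\rceil$, so that $s_1\le3\ell/(4a)$.  The inequalities
$a^2\ge3\kappa\ell$ and $\kappa<\ell/8$ give $a_s\ge a/2>2\kappa$ for
$s\le s_1$.  Thus $m_s$ decreases strictly in this range, and $m_{s_1}<0$.
Iterate \eqref{eq:step} until $m_s$ becomes negative.  The result is zero
unless some $m_s$ equals $0$.  In that case it is $(\ell-2a_s)^2/2$, which is
nonzero modulo $p$ because $0<\ell-2a_s<p$.
\end{proof}

Every pair in $\Pol$ has $0\le m<\ell/8$.  When \eqref{eq:support} holds, its
discriminant is
\begin{equation}
\begin{gathered}
 (\ell-2a)^2-8\ell m=x^2-M_s,\\
 x:=\ell(2s+1)-2a,\qquad M_s:=4\ell p\,s(s+1).
\end{gathered}
 \label{eq:conic}
\end{equation}

\subsection{An isolated polar term}

We use the following form of the divisor bound.  If $j\ge1$ and $M\ne0$, then
$x^2-jy^2=M$ has at most $\ell^{o(1)}$ integral solutions, provided that all
four quantities are bounded by a fixed power of $\ell$.  For square $j$ this
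follows by factoring.  Otherwise $x+y\sqrt j$ generates one of $\ell^{o(1)}$
ideals dividing $M$, and each ideal has $O(\log\ell)$ generators of the allowed
size.

\begin{proposition}[Isolation in a square class]
\label{prop:isolated}
For every sufficiently large odd $\ell$, there are a prime $p$ with
$3\ell/4<p\le\ell$ and a pair $(\Delta,r)\in\Pol$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\Delta$ is squarefree and prime to $N$, and
$\ell^{1.745}<\Delta\le2\ell^{1.745}$;
\item $p\,g(\Delta,r)$ is a unit in $\Zp$;
\item $g(n^2\Delta,r')\in\Zp$ for every other pair $(n^2\Delta,r')\in\Pol$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Baker--Harman--Pintz \cite{BHP}, there is a prime $p=\ell-2\kappa$ with
$0\le2\kappa\le\ell^{0.525}$.  Put
\[
 Y=\ell^{1.745},\qquad R=\ell^{0.155},\qquad A=\ell^{0.763},\qquad
 \nu=\ell/\sqrt Y=\ell^{0.1275}.
\]
Then $A^2\ge3\kappa\ell$ for large $\ell$.  Call a pair of positive integers
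$(s,x)$ a \emph{candidate} if $R\le s\le2R$, $\gcd(x,M_s)=1$, and
$\Delta:=x^2-M_s$ is squarefree with $Y<\Delta\le2Y$.

\smallskip\noindent\emph{The number of candidates.}
Fix $s$.  The inequalities for $\Delta$ confine $x$ to an interval of length
$H\asymp Y/(\ell R)=\ell^{0.59}$.  Put
$\vartheta=\varphi(M_s)/M_s=\ell^{-o(1)}$.  The interval contains
$\vartheta H+O(\ell^{o(1)})$ integers prime to $M_s$, and for these $\Delta$ is
prime to $M_s$.

For a prime $\lambda\nmid M_s$ with $\lambda\le Y^{1/3}$, at most
$2\vartheta H/\lambda^2+O(\ell^{o(1)})$ of them satisfy $\lambda^2\mid\Delta$.
If $\lambda>Y^{1/3}$ and $\lambda^2\mid\Delta$, then $x^2-j\lambda^2=M_s$ with
$j\le2Y^{1/3}$.  This accounts for at most $Y^{1/3}\ell^{o(1)}$ values of $x$
in total.  Since $\sum_{\lambda\ge3}2/\lambda^2<1/2$ and
$Y^{1/3}<\ell^{0.582}$, at least $\vartheta H/3$ values remain.  Summing over
$s$ gives at least $\ell^{0.745-o(1)}$ candidates.

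\smallskip\noindent\emph{Candidates satisfy \textup{(i)} and \textup{(ii)}.}
Define the integers $a$ and $m$ by \eqref{eq:conic} and \eqref{eq:support}.
Since $x=\sqrt{\ell p}\sqrt{(2s+1)^2-1}+O(H)$,
\[
 a=\frac\ell{4(2s+1)}+O\Bigl(\kappa s+\frac\ell{s^3}+H\Bigr)
 =(1+o(1))\frac\ell{8s}\asymp\ell^{0.845}.
\]
Hence $A<a\le d$, $s\le\ell/(4a)$, and $m>0$.  With $r=\ell-2a$, the pair
$(\Delta,r)$ lies in $\Pol$.  It satisfies \textup{(i)} by construction and
\textup{(ii)} by Proposition~\ref{prop:denominators}.

For fixed $a$, increasing $s$ by one within $[R,2R]$ lowers $\Delta$ by at
least $4\ell a>Y$.  Thus distinct candidates have distinct values of $a$.

\smallskip\noindent\emph{Few candidates violate \textup{(iii)}.}
Suppose that another pair $(n^2\Delta,\ell-2a')\in\Pol$ has a coefficient
outside $\Zp$.  Then $n\le\nu$.

First assume that $a'\le A$.  Reducing the two discriminants modulo $\ell$
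gives $\ell\mid(na-a')(na+a')$.  For one choice of sign, there is therefore a
factorization $\ell=\ell_1\ell_2$ with
\[
 \ell_1\mid na\mp a',\qquad \ell_2\mid na\pm a',\qquad
 \ell_2\le\sqrt\ell<A.
\]
The integer $na\mp a'$ is positive and is $O(\nu\ell/R)$, so it has
$O(\nu\ell/(R\ell_1))$ possible values.  The integer $na\pm a'$ is within $2A$
of it, and then has $O(A/\ell_2)$ possible values.  Together they determine
$na$, of which $a$ is a divisor.  Summing over the factorizations, this case
affects at most
\[
 \ell^{o(1)}\nu A/R=\ell^{0.7355+o(1)}
\]
candidates.

Now assume that $a'>A$.  Proposition~\ref{prop:denominators} and
\eqref{eq:conic} give an integer $s'$ with $0\le s'\le\ell/(4A)$ such that
\[
 x'^2-n^2x^2=M_{s'}-n^2M_s,\qquad x'=\ell(2s'+1)-2a'>0.
\]
Suppose that the right-hand side is zero, and put $t=2s+1$.  Then
$(2s'+1)^2=(t^2-1)n^2+1$.  If $1<n<2t$, this number lies strictly between
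$(tn-1)^2$ and $(tn)^2$.  Since $n\le\nu<R$, we must have $n=1$.  Then $s'=s$
and $x'=x$, contrary to the assumption that the pairs differ.

The right-hand side is therefore nonzero, and each triple $(s,s',n)$ allows at
most $\ell^{o(1)}$ values of $x$.  This case affects at most
\[
 \ell^{o(1)}R(\ell/A)\nu=\ell^{0.5195+o(1)}
\]
candidates.  Both exponents are smaller than $0.745$, so some candidate
satisfies \textup{(iii)}.
\end{proof}

\section{Heegner divisors in one square class}
\label{sec:square-class}

In this section, $D$ is admissible, and $\Delta\equiv r^2\pmod{4N}$ is
positive, squarefree, and prime to $ND$.  We show that $Z:=Z_D(\Delta,r)$ has
infinite order when $|D|\Delta$ is not too large, and that it generates the
other divisors in its square class.

The field $K=\Q(\sqrt{D\Delta})\subset\C$ has discriminant $D\Delta$.  Its ring
of integers $\OO$ has unit group $\{\pm1\}$, and every prime dividing $N$
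splits in $K$.  Write $\widehat K^\times$ for the group of finite ideles.

\subsection{Lattice description}

Let $\mathcal X$ be the set of pairs $x=(L,L')$ of lattices in $K$ with
$L'\subset L$ and $L/L'\simeq\Z/N\Z$, taken up to multiplication by
$\Q^\times$.  The assignment $z\mapsto(\Z+\Z z,\Z+\Z Nz)$ identifies
$\Gamma_0(N)\backslash(K\cap\Hh)$ with $K^\times\backslash\mathcal X$.  We write
$[x]$ for the point of $X_0(N)$ defined by $x$.  The group $\widehat K^\times$
acts on these points.

Let $r'$ be odd with $r'^2\equiv n^2\Delta\pmod{4N}$, and put
$\xi=(\rho r'+n\sqrt{D\Delta})/2$.  Write $z\in K\cap\Hh$ as the root of a
positive rational form $Q=[A,B,C]$ of discriminant $n^2D\Delta$.  Then
\[
 \xi=Az+\frac{\rho r'+B}2,\qquad \xi z=\frac{\rho r'-B}2\,z-C.
\]
Hence $Q\in\mathcal Q(n^2\Delta,r')$ if and only if $\xi L\subset L'$.  This
condition is invariant under $\widehat K^\times$.

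The form $Q$ is equivalent to the form
$n\sqrt{|D|\Delta}\,\Nm/(2\operatorname{covol}L)$ on $L$.  Moreover,
$\chi_D(Q)$ is the product over $\lambda\mid D$ of the Legendre symbols of the
unit values of $Q$ on $L\otimes\Z_\lambda$, a factor being zero if there is no
unit value.  Replacing $L$ by $tL$ therefore multiplies $\chi_D(Q)$ by
\[
 \chi(t):=\prod_{\lambda\mid D}\leg{\Nm(t_\lambda)/\Nm(t\OO)}\lambda .
\]
This character is trivial on $K^\times$.  It is also trivial on
$\widehat\OO^\times$, since the primes dividing $D$ are odd and ramify in $K$.

Call a divisor $E$ supported on these points \emph{equivariant} if
$tE=\chi(t)E$ for all $t\in\widehat K^\times$.  We have shown that
$P_D(n^2\Delta,r')$ and $Z_D(n^2\Delta,r')$ are equivariant.

For $(n,r')=(1,r)$, the pairs with $\xi L\subset L'$ are
$(\mathfrak a,\mathfrak{an})$, where $\mathfrak a$ is a fractional ideal and
$\mathfrak n=(N,\xi)$.  They form one $\widehat K^\times$-orbit
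$\mathcal X_0$.  For any $x_0\in\mathcal X_0$,
\begin{equation}
 P:=P_D(\Delta,r)=\pm\sum_{t\in\operatorname{Cl}(K)}\chi(t)[tx_0].
 \label{eq:base}
\end{equation}
The four terms of \eqref{eq:Z} correspond to four different ideals
$\mathfrak n$.  Thus $Z$ consists of $4h_K$ distinct points with coefficients
$\pm1$, where $h_K$ is the class number.

\subsection{Infinite order}

\begin{proposition}[Small Heegner divisors are not torsion]
\label{prop:nontorsion}
If $\ell$ is sufficiently large and $|D|\Delta\le\ell^{1.998}$, then the class
of $Z$ has infinite order in $J$.
\end{proposition}

\begin{proof}
By the theory of complex multiplication, the points of $Z$ are defined over the
Hilbert class field of $K$, and $\operatorname{Gal}(\Qb/K)$ permutes them
through $\operatorname{Cl}(K)$.  Since $Z$ is equivariant and $\iota Z=Z$,
every element of $\operatorname{Gal}(\Qb/\Q)$ sends $Z$ to $\pm Z$.

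Let $\lambda$ be the least prime not dividing $ND\Delta$.  It is odd,
unramified in the Hilbert class field, and $O(\log\ell)$.  By the
Eichler--Shimura congruence, for one choice of sign the class of
\[
 E:=T_\lambda Z\mp(\lambda+1)Z
\]
reduces to zero at a prime above $\lambda$.  Reduction is injective on torsion
points at an odd unramified prime of good reduction \cite[Appendix]{Katz}.  If
$Z$ were torsion, $E$ would therefore be principal.

The divisor $E$ is not zero.  Indeed, each point of $Z$ has a
$\lambda$-isogenous point whose order has conductor $\lambda$, and the latter
is $\lambda$-isogenous to only one point with maximal order.  Thus $X_0(N)$
would carry a nonconstant function of degree at most
\[
 4(\lambda+1)h_K\le\ell^{0.999+o(1)}.
\]
By Abramovich \cite{Abramovich}, every such function has degree at least
$\frac7{800}[\SLtwo:\Gamma_0(N)]\ge\frac7{800}N$.  This is a contradiction for
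large $\ell$.
\end{proof}

\subsection{Generation by correspondences}

The usual Hecke relations express $Z_D(n^2\Delta,nr)$ in terms of $Z$ when $n$
is prime to $N$.  Since $\ell$ is arbitrary, we also need correspondences at
the primes dividing the level.

The group $\mathrm{GL}_2(\widehat\Q)$ of $\widehat\Q$-linear automorphisms of
$\widehat K$ acts transitively on $\mathcal X$.  At each prime $\lambda$, an
element $x\in\mathcal X$ gives an oriented path $x_\lambda$ of length
$\operatorname{ord}_\lambda N$ in the Bruhat--Tits tree, and $\mathcal X$ is
the restricted product of these sets of paths.

Let $\mathcal A_\lambda$ be the set of vertices stable under $\OO_\lambda$.  It
is a line, a vertex, or an edge according as $\lambda$ is split, inert, or
ramified.  The elements of $\mathcal X_0$ are the families of paths inside the
$\mathcal A_\lambda$, with a fixed direction at each $\lambda\mid N$.  The
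\emph{depth} of $x_\lambda$ is the sum of the distances from its two endpoints
to $\mathcal A_\lambda$.  The depth of $x$ is the sum of its local depths.  It
is invariant under $\widehat K^\times$.

\begin{lemma}[Choice of a base point]
\label{lem:base-point}
For every $x\in\mathcal X$ there is an $x_0\in\mathcal X_0$, with stabilizer
$U\subset\mathrm{GL}_2(\widehat\Q)$, such that every element of $Ux$ either
lies in $\widehat\OO^\times x$ or has smaller depth than $x$.
\end{lemma}

\begin{proof}
It suffices to prove the corresponding statement at each prime $\lambda$, and
we drop the subscript from $x$, $x_0$, $U$, and $\mathcal A$.  Put
$j=\operatorname{ord}_\lambda N$.  Let $B_1,B_2$ be the endpoints of $x$.  Let
$v_i$ be the vertex of $\mathcal A$ nearest to $B_i$, and let $h_i$ be its
distance from $B_i$.

Suppose first that $v_1=v_2=v$ and $j\le1$.  Choose $x_0$ containing $v$.  The
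endpoints of any $y\in Ux$ have distances $h_1,h_2$ from $v$, and $y$ is
determined by the farther one.  If $v$ is not the vertex of $\mathcal A$
nearest to that endpoint, then $y$ has smaller depth.  Otherwise
$y\in\OO_\lambda^\times x$.  To see this, scale so that $v=\OO_\lambda$.  The
vertices at distance $h$ with nearest vertex $v$ are then the lattices
$u(\Z_\lambda+\lambda^h\OO_\lambda)$ with $u\in\OO_\lambda^\times$.

In the remaining cases $j\ge1$, so $\lambda$ splits.  Choose $x_0$ as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If $v_1\ne v_2$, extend the segment $[v_1,v_2]$ along $\mathcal A$ by
$h_1$ steps beyond $v_1$ and $h_2$ steps beyond $v_2$.
\item If $v_1=v_2$ and $j\ge2$, go $\lfloor j/2\rfloor$ steps from this vertex
in one direction along $\mathcal A$ and $\lceil j/2\rceil$ steps in the other.
\end{enumerate}
Both segments have length $j$.  We claim that $Ux=\OO_\lambda^\times x$.

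Identify the vertices with closed balls in $\Q_\lambda$, in such a way that
$\mathcal A$ consists of the balls centered at $0$.  Then $\OO_\lambda^\times$
acts through the maps $z\mapsto\alpha z$ with $\alpha\in\Z_\lambda^\times$.  Let
$\varrho_0$ be the smallest radius occurring in $x_0$.  By the Iwahori
factorization, $U$ is generated modulo the center by $\OO_\lambda^\times$, the
translations $z\mapsto z+\beta$ with $|\beta|\le\varrho_0$, and the analogous
translations in the coordinate $1/z$.  Both translation groups are normalized
by $\OO_\lambda^\times$, and the two coordinates play symmetric roles.  It is
therefore enough to find, for each $\beta$, a unit $\alpha$ with
$\alpha B_i=B_i+\beta$ for $i=1,2$.

Let $B_i$ have radius $\varrho_i$, and choose a center $z_i$ with
$|z_i|\ge\varrho_i$.  Then $v_i$ has radius $|z_i|$.  The number
$\alpha=1+\beta/z_2$ has the required property as soon as
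\begin{equation}
 \varrho_0<|z_2|,\qquad \varrho_0|z_1-z_2|\le\varrho_1|z_2|.
 \label{eq:balls}
\end{equation}
In case (a), number the endpoints so that $|z_1|<|z_2|$.  Then
$\varrho_0=\varrho_1\le|z_1|$ and $|z_1-z_2|=|z_2|$, which gives
\eqref{eq:balls}.  In case (b), number them so that $\varrho_1\ge\varrho_2$.
The smallest ball containing both is at most $\lfloor j/2\rfloor$ steps above
$B_1$, so $|z_1-z_2|\le\lambda^{\lfloor j/2\rfloor}\varrho_1$.  Since
$\varrho_0\le\lambda^{-\lfloor j/2\rfloor}|z_2|$, the inequalities
\eqref{eq:balls} again follow.
\end{proof}

\begin{proposition}[Generation of the square class]
\label{prop:generation}
Let $r'$ be odd with $r'^2\equiv n^2\Delta\pmod{4N}$.  Then there is an
endomorphism $\mathcal T$ of $J$ such that
\[
 4Z_D(n^2\Delta,r')=\mathcal TZ\quad\text{in }J(\Qb).
\]
\end{proposition}

\begin{proof}
Consider only those $x\in\mathcal X$ that have depth zero at $2$.  Since $n$ is
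odd, $\Z_2[\xi]=\OO_2$, so $Z':=Z_D(n^2\Delta,r')$ is supported on such points.

For such an $x$, choose $x_0$ and $U$ as in Lemma~\ref{lem:base-point}.  The
double coset determined by $x_0$ and $x$ defines a Hecke correspondence on
$X_0(N)$, which acts on our points by
\[
 \mathcal T_x[\gamma x_0]=\sum_{y\in Ux}[\gamma y],
 \qquad\gamma\in\mathrm{GL}_2(\widehat\Q).
\]
It commutes with $\widehat K^\times$ and with $\iota$, since these act through
$\mathrm{GL}_2(\widehat\Q)$.  At the prime $2$ it is either the identity or
reversal of the edge.  Hence it commutes with $w_2$ and preserves depth zero at
$2$.

By \eqref{eq:base} and Lemma~\ref{lem:base-point}, the divisor
$\pm\mathcal T_xP$ is the sum of
\begin{equation}
 \sum_{t\in\operatorname{Cl}(K)}\ \sum_{y\in\widehat\OO^\times x}\chi(t)[ty]
 \label{eq:orbit}
\end{equation}
and an equivariant divisor of smaller depth.  The stabilizer of $x$ in
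$\widehat K^\times$ is contained in $\Q^\times\widehat\OO^\times$, and
$\OO^\times=\{\pm1\}$.  The points in \eqref{eq:orbit} are therefore distinct.
Every integral equivariant divisor supported on the orbit of $[x]$ is thus an
integral multiple of \eqref{eq:orbit}.

Induction on the depth gives $Z'=\mathcal TP$, where $\mathcal T$ is an
integral combination of the $\mathcal T_x$.  Since $\iota Z'=Z'$ and
$w_2Z'=-Z'$,
\[
 4Z'=(1+\iota)(1-w_2)\mathcal TP=\mathcal TZ.\qedhere
\]
\end{proof}

\section{Nonvanishing of the cusp-form adjustment}
\label{sec:proof}

We now contradict \eqref{eq:relation}.  For large $k$ we use the isolated
square class.  For $k=36$ and $k=40$ we use the class of perfect squares.

\subsection{Large values of \texorpdfstring{$k$}{k}}

\begin{lemma}[A small admissible discriminant]
\label{lem:small-D}
If $\ell$ is sufficiently large and $\Delta$ is odd with $1\le\Delta\le\ell^2$,
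then there is an admissible $D$, prime to $\Delta$, with
$|D|\le\ell^{0.252}$.
\end{lemma}

\begin{proof}
Put $H=\ell^{0.252}$, and expand the product in
\[
 \sum_{\substack{n\le H,\ n\equiv7\ (8)\\ \gcd(n,\ell\Delta)=1}}\
 \prod_{\lambda\mid\ell}\Bigl(1+\leg{-n}\lambda\Bigr).
\]
The principal term is $H\ell^{-o(1)}$.  In the other terms, remove the
coprimality condition by M\"obius inversion and parametrize the progression
modulo $8$.  This gives $\ell^{o(1)}$ sums of a nonprincipal character, to an
odd squarefree modulus at most $\ell$, over an interval of length at most $H$.
Burgess's bound \cite{Burgess} for each of these is
\[
 H^{1-1/j}\ell^{(j+1)/(4j^2)+o(1)}
\]
for any fixed $j\ge1$.  For $j=250$ this is smaller than $H$ by a power of
$\ell$.  Hence the sum is positive.  Take $D$ to be the squarefree part of $-n$
for an $n$ that contributes to it.
\end{proof}

\begin{proposition}[Transcendence for large $k$]
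\label{prop:large}
For every sufficiently large $k$, some $\gP(\Delta',r')$ is transcendental.
\end{proposition}

\begin{proof}
Choose $p$ and $(\Delta,r)$ by Proposition~\ref{prop:isolated}, and then $D$ by
Lemma~\ref{lem:small-D}.  Since $|D|\Delta\le2\ell^{1.997}$,
Proposition~\ref{prop:nontorsion} shows that $Z=Z_D(\Delta,r)$ is nonzero in
$J(\Qb)\otimes\Q$.

Suppose that all the coefficients are algebraic, and divide
\eqref{eq:relation} by $g(\Delta,r)$.  The integers $n$ in this relation
satisfy $n<\ell/\sqrt\Delta<p$.  By Proposition~\ref{prop:isolated}, the
coefficient of $Z$ becomes $1$, and every other coefficient lies in $p\Zp$.
Proposition~\ref{prop:generation} turns the relation into
\[
 (1+p\mathcal T)Z=0,\qquad\mathcal T\in\operatorname{End}(J)\otimes\Zp.
\]
The determinant of $1+p\mathcal T$ on $H_1(J,\Zp)$ is congruent to $1$ modulo
$p$.  Hence $1+p\mathcal T$ is invertible in
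$\operatorname{End}(J)\otimes\Q$.  This forces $Z=0$ in $J(\Qb)\otimes\Q$, a
contradiction.
\end{proof}

\subsection{The cases \texorpdfstring{$\ell=71$ and $\ell=79$}{ell=71 and ell=79}}

\begin{proposition}[A criterion for prime $\ell$]
\label{prop:criterion}
Let $\ell\ge5$ be prime.  Let $E/\Q$ be an elliptic curve of conductor $2\ell$
with $L(E,s)=\sum a_nn^{-s}$, $a_2=a_\ell=1$, and $L'(E,1)\ne0$.  Put
$b(n)=\sum_{t\mid n}\mu(t)a_{n/t}$.  If
\begin{equation}
 \sum_{0<r<\ell,\ r\text{ odd}}r\,b(r)\not\equiv0\pmod\ell,
 \label{eq:criterion}
\end{equation}
then some $\gP(\Delta',r')$ is transcendental.
\end{proposition}

\begin{proof}
On the newform of $E$ one has $w_2=-1$ and $w_N=1$, so the root number is $-1$.
By Bump--Friedberg--Hoffstein \cite{BFH}, there is a fundamental discriminant
$D<0$ such that all primes up to $\ell$ split in $\Q(\sqrt D)$ and the twist of
$E$ by $D$ has nonzero central value.  By Gross--Zagier \cite{GZ}, the image
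$y\in E$ of $P_D(1,1)-h(D)[\infty]$ has infinite order.  Cuspidal divisors of
degree zero are torsion.  Hence $Z_D(1,1)=(1+w_N)(1-w_2)P_D(1,1)$ maps to $4y$
in $E(\Qb)\otimes\Q$.

For odd $n<\ell$, every prime factor of $n$ splits, so $\chi_D=1$ on
$\mathcal Q(n^2,n)$.  The Hecke relation of \cite[Section~II.1]{GKZ} reads
\[
 T_nP_D(1,1)=\sum_{t\mid n}P_D(t^2,t).
\]
Thus $Z_D(n^2,n)$ maps to $4b(n)y$.

Since $\ell$ is prime, the only pairs $(n^2,r)$ in $\Pol$ are those with
$n=r$.  For $\Delta=1$, the left-hand side of \eqref{eq:relation} therefore
maps to
\[
 4\Bigl(\sum_{0<r<\ell,\ r\text{ odd}}\frac{g_0(r)b(r)}r\Bigr)y.
\]
By Proposition~\ref{prop:denominators}(iii), $\ell$ times the sum in
parentheses is congruent to $\frac12\sum_rr\,b(r)$ modulo $\ell$.  It is
therefore nonzero, and Corollary~\ref{cor:relations} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
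The curves
\[
\begin{aligned}
 E_{142}&:\ y^2+xy+y=x^3-x^2-12x+15,\\
 E_{158}&:\ y^2+xy+y=x^3-x^2-9x+9
\end{aligned}
\]
are 142A and 158A in \cite{Cremona}.  Each has analytic rank one and split
multiplicative reduction at both bad primes.  Counting points gives the
following values of $a_\lambda$ for the odd primes $\lambda<\ell$.
\[
\begin{array}{c|rrrrrrrrrr}
 \lambda&3&5&7&11&13&17&19&23&29&31\\ \hline
 E_{142}&-3&-4&-3&0&1&0&-5&-7&-8&7\\
 E_{158}&-3&-3&-3&-2&-5&6&0&-2&6&-10\\[2mm]
 \lambda&37&41&43&47&53&59&61&67&71&73\\ \hline
 E_{142}&4&4&-5&-13&-6&10&-2&-4&&\\
 E_{158}&-10&2&4&-3&-12&-1&12&-8&-3&-6
\end{array}
\]
The function $b$ is multiplicative, with
$b(\lambda^j)=a_{\lambda^j}-a_{\lambda^{j-1}}$.  The sum in
\eqref{eq:criterion} equals $21$ for $\ell=71$, and equals
$-2572\equiv35\pmod{79}$ for $\ell=79$.  Propositions~\ref{prop:large} and
\ref{prop:criterion} thus give a transcendental coefficient for every $k$ in
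the statement.

It remains to obtain infinitely many.  Let $u=g-\gP$ be the coefficient system
of the adjustment, and choose $\phi\in\operatorname{Aut}(\C/\Qb)$ with
$u^\phi\ne u$.  Applying $\phi$ to Fourier coefficients preserves each space
$M_{2n+2}^!(\SLtwo)$.  By \eqref{eq:jets}, \eqref{eq:coordinates}, and
Lemma~\ref{lem:inversion}, $u^\phi$ is again the coefficient system of a weakly
holomorphic form, and this form has no poles.  Hence $u^\phi-u$ belongs to a
nonzero cusp form $\mathbf U$.

The expansion of $\mathbf U$ is infinite.  Otherwise the nonzero invariant
function $(\Im\tau)^{3/4}\|\mathbf U(\tau)\|$ would tend uniformly to zero as
$\Im\tau\to0$, although every orbit approaches the real line.  At each index
where $\mathbf U$ has a nonzero coefficient, $\gP$ is transcendental.
\end{proof}

\begin{corollary}[Scalar corrections of the Maass--Poincar\'e form]
\label{cor:corrections}
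If $k\in\{36,40\}$ or $k\ge k_0$, then for some $n<d$ the correction
$a_{n,\ell}(\GP)$ is a cusp form on $\SLtwo$ with a transcendental Fourier
coefficient.
\end{corollary}

\begin{proof}
For $n<d$ one has $a_{n,\ell}(\GP)=\Jet_n(\GA-\GP)$, which is cuspidal by
\eqref{eq:jets}.  If all these forms had algebraic coefficients, then
Lemma~\ref{lem:inversion} would show that all values of $g-\gP$ are algebraic.
\end{proof}

\section*{Conclusion}

The canonical lift equals its Maass--Poincar\'e series for every $k\le35$, but
not for $k=36$, and for only finitely many $k$ in all.  In each case of failure
established here, a combination of Heegner divisors of infinite order makes the
Rademacher coefficients transcendental.

The remaining question is whether the implications \eqref{eq:implications} can
be reversed for $48\le k<k_0$.  Proposition~\ref{prop:criterion} gives a finite
test in some of these cases, but the range left by
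Proposition~\ref{prop:isolated} is far too large for a direct computation.

\end{document}
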